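\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\len}{\mathscr{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Inscribed polygons and curve shortening flow]{Inscribed polygons and
curve shortening flow from low regularity initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauer's theorem that the level set flow of a
locally-connected, connected, compact subset of the plane is, for small positive
times, empty, a smooth closed curve, or a set with interior. The new ingredient
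is a maximum principle for inscribed polygons. It bounds the length of a closed
curve after time $t$ by twice the largest perimeter of a polygon inscribed in the
initial curve, where $\sqrt t/2$ is subtracted for each vertex. The proof is
elementary and applies to immersed curves in any codimension. It also gives
Lauer's $r$-multiplicity estimate, with explicit constants and with no dependence
on the number of self-intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sph^1=\reals/2\pi\mathbb{Z}$. A smooth family of immersions
$\gamma_t:\sph^1\to\reals^k$ evolves by curve shortening flow (CSF) when
$$
\frac{\partial\gamma}{\partial t}=\vec\kappa=\frac{\partial^2\gamma}{\partial s^2},
$$
where $s$ is arclength. By the theorems of Gage and Hamilton~\cite{GH86} and
Grayson~\cite{G87}, an embedded plane curve stays smooth and embedded until it
contracts to a point.

The flow also regularizes data which are not smooth. Ecker and
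Huisken~\cite{EH89,EH91} showed this under Lipschitz hypotheses, and
Hershkovits~\cite{He17} for sufficiently flat Reifenberg sets. Sobnack and
Topping~\cite{ST24,ST26} have obtained estimates for noncompact curves which take
effect after a waiting time determined by area. An arbitrary compact set $K$ has
a weak evolution $K_t$, the level set flow~\cite{CGG91,ES91,I94}, and
Lauer~\cite{L13} described it for every locally-connected continuum in the plane.
Our purpose is to give a simpler proof of his result,
\cite[Theorem~1.1]{L13}. We state it in a form which says when each alternative
occurs. Lebesgue measure is denoted by $m$.

\begin{thm}[Lauer]\label{main}
Let $K\subset\reals^2$ be a nonempty compact set which is connected and
locally-connected. Let $N\leq\infty$ be the number of bounded components of
$\reals^2\setminus K$, and let $A$ be the measure of the union of $K$ with these
components.
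\begin{enumerate}
\item If $m(K)=0$ and $N=0$, then $K_t=\emptyset$ for all $t>0$.
\item If $m(K)=0$ and $N=1$, then $A>0$, and $K_t$ is a smooth embedded closed
curve for $0<t<A/2\pi$.
\item In all other cases $A>0$, and for $0<t<A/2\pi$ the set $K_t$ has nonempty
interior and is bounded by finitely many disjoint smooth embedded closed curves.
\end{enumerate}
\end{thm}

For Jordan curves this specializes to \cite[Theorem~1.2]{L13}.

\begin{cor}[Lauer]\label{jordan}
For small $t>0$, the level set flow of a Jordan curve $J$ is a smooth closed curve
if $m(J)=0$, and a smoothly bounded closed annulus if $m(J)>0$.
\end{cor}

\subsection{Length estimates using inscribed polygons}

Smooth curves approximating $K$ may be arbitrarily long, and the central
difficulty is to bound their lengths at a positive time. In~\cite{L13} this is
done by counting intersections with the leaves of two evolving foliations. The
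foliations are fitted to the curve by isotopies, their leaves are straightened by
comparison with grim reapers, and their holonomy is controlled by the parabolic
Harnack inequality. The later papers~\cite{L16,LL16} also count intersections
with foliations. We replace this construction by one application of the maximum
principle to the following quantity.

\begin{defn}\label{truncated}
Let $u:\sph^1\to\reals^k$ be continuous. For a finite set
$P=\{\theta_1,\dots,\theta_n\}\subset\sph^1$, listed in cyclic order and with
$\theta_{n+1}=\theta_1$, put
$$
\len(u,P)=\sum_{i=1}^n|u(\theta_{i+1})-u(\theta_i)|,\qquad \len(u,\emptyset)=0.
$$
For $\rho\geq0$ the \emph{truncated length} of $u$ is
$$
\len_\rho(u)=\sup_P\big(\len(u,P)-\rho|P|\big).
$$
\end{defn}

Thus $\len_0(u)$ is the length $\len(u)$, while for $\rho>0$ the truncated length
of any continuous curve is finite. It is a version for closed curves of the
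truncated variation of a function; see \L ochowski~\cite{Lo15}.

\begin{thm}\label{estimate}
If $\gamma:\sph^1\times[0,T]\to\reals^k$ is a smooth solution of CSF and $T>0$, then
$$
\len(\gamma_T)\leq 2\,\len_{\sqrt T/2}(\gamma_0).
$$
\end{thm}

Lauer's estimate is phrased in terms of the \emph{$r$-multiplicity} $M_r(u)$ of a
plane curve. This is the supremum, over open strips $S$ of width $r$, of the number
of components of $u^{-1}(S)$ whose image has closure meeting both edges of $S$.
The next corollary contains \cite[Theorem~1.5 and Corollary~1.6]{L13}.

\begin{cor}\label{consequences}
Let $t>0$, and consider smooth immersed closed plane curves whose evolutions exist
on $[0,t]$.
\begin{enumerate}
\item Any such curve satisfies
$\len(\gamma_t)\leq 4\,\diam(\gamma)\,M_{\sqrt t/4}(\gamma)$.
\item If such curves $\gamma^n$ converge uniformly to a continuous map $u$, then
$\len(\gamma^n_t)\leq C(u,t)$ for all large $n$.
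\end{enumerate}
\end{cor}

\subsection{Outline of the proof of Theorem~\ref{estimate}}

Think of $\rho$ as a price paid for each vertex. An optimal polygon has no vertex
which contributes less than $\rho$ to the perimeter, so it turns by a definite
amount at each one. Optimality also forces the curve to lie locally inside an
ellipse whose foci are the two adjacent vertices. Together these facts give a
lower bound for the rate at which the flow shortens the polygon. That rate is
large enough to let us lower the price to zero by time $T$, at the cost of a
factor of $2$.

Maximum principles for functions of two points on an evolving curve are well known
from the work of Hamilton~\cite{Ha95}, Huisken~\cite{Hu98} and Andrews and
Bryan~\cite{AB11}; see the survey~\cite{B14}. Our second variation is of the same
kind. The difference is that the number of points is one of the variables. We
have not found Theorem~\ref{estimate} in the literature.

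\subsection{Outline of sections}

In \S\ref{truncated_section} we record two upper bounds for the truncated length,
and in \S\ref{estimate_section} we prove Theorem~\ref{estimate} and
Corollary~\ref{consequences}. The deduction of Theorem~\ref{main} follows Lauer's
plan: exhaust each component of $\reals^2\setminus K$, use the length bound to
find a time at which $\int\kappa^2$ is controlled, pass to a limit, and compare
areas. In \S\ref{lc_section} we take the exhaustion from the Riemann map, which
replaces the grid construction of~\cite{L13}. In \S\ref{lsf_section} we express
the level set flow in terms of the exhaustions, and in \S\ref{smooth_section} we
finish the proof. No result of~\cite{L13} is assumed. We do not revisit the
Cauchy problem for rectifiable Jordan curves, which is also treated there.

\section{Truncated length}\label{truncated_section}

Only the first of the following bounds is needed for Theorem~\ref{main}. The
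second rests on the relation between truncated variation and interval crossings,
for which see~\cite{Lo15}.

\begin{prop}\label{bounds}
Let $u:\sph^1\to\reals^2$ be continuous, and let $d$ be the diameter of its image.
\begin{enumerate}
\item If $|u(\theta)-u(\theta')|\leq\rho$ whenever
$\mathrm{dist}(\theta,\theta')<\delta$, then $\len_\rho(u)\leq 2\pi d/\delta$.
\item $\len_{2r}(u)\leq 2d\,M_r(u)$ for every $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $P$, and write $u(\theta_{i+1})-u(\theta_i)=(\xi_i,\eta_i)$ for the sides of
the polygon.

(1) A side longer than $\rho$ corresponds to an arc $[\theta_i,\theta_{i+1}]$ of
length at least $\delta$. So there are at most $2\pi/\delta$ such sides, and each
has length at most $d$.

(2) Let $\nu(c)$ be the number of sides whose projection to the $x$-axis contains
$(c,c+r)$. For each of these sides the arc $[\theta_i,\theta_{i+1}]$ contains a
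component of $u^{-1}(\{c<x<c+r\})$ whose image runs from one edge of the strip to
the other. Hence $\nu\leq M_r(u)$. Since $\nu$ vanishes outside an interval of
length $d$,
$$
\sum_i(|\xi_i|-r)_+=\int_\reals\nu(c)\,dc\leq d\,M_r(u).
$$
The same holds for the $\eta_i$, and
$|(\xi_i,\eta_i)|-2r\leq(|\xi_i|-r)_++(|\eta_i|-r)_+$.
\end{proof}

\section{The length estimate}\label{estimate_section}

We begin with the inequality which holds at a vertex of an optimal polygon.

\begin{lem}\label{vertex}
Let $\gamma:\sph^1\to\reals^k$ be a smooth immersion, let $\rho>0$, and suppose
that $P\neq\emptyset$ maximizes $\len(\gamma,P)-\rho|P|$. Let $X$ be a vertex of
the polygon and let $Y,Z$ be its neighbours. Then $a=|X-Y|$ and $b=|X-Z|$ are
positive. With $e=(X-Y)/a$, $e'=(X-Z)/b$ and $h=(a+b)/2$, the curvature vector at
$X$ satisfies
$$
\vec\kappa\cdot(e+e')\leq-\frac{\rho}{h^2}.
$$
\end{lem}

\begin{proof}
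A single vertex does worse than the empty set, so $|P|\geq2$. If $|P|=2$ then
$Y=Z$, which does not affect the argument. Put $c=|Y-Z|$. Deleting $X$ reduces the
perimeter by $a+b-c$ and saves $\rho$, so
$$
a+b-c\geq\rho .
$$
In particular $a,b>0$. Put $\mu=(1+e\cdot e')/2$. Since
$c^2=|ae-be'|^2=(a+b)^2-4ab\mu$, we obtain
\begin{equation}\label{delete}
4ab\mu=(a+b+c)(a+b-c)\geq(a+b)\rho .
\end{equation}

Next we slide $X$ along the curve. The function $|\gamma(s)-Y|+|\gamma(s)-Z|$ has
a local maximum at the vertex. If $\tau$ is the unit tangent there, it follows that
$$
\tau\cdot(e+e')=0,\qquad
\vec\kappa\cdot(e+e')+\frac{1-(\tau\cdot e)^2}{a}+\frac{1-(\tau\cdot e')^2}{b}\leq0 .
$$
By the first relation $|\tau\cdot e|=|\tau\cdot e'|\leq\frac12|e-e'|=\sqrt{1-\mu}$.
The second relation, \eqref{delete} and the inequality $ab\leq h^2$ now give
$$
-\vec\kappa\cdot(e+e')\geq\mu\,\frac{a+b}{ab}\geq\frac{\rho h^2}{(ab)^2}
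\geq\frac{\rho}{h^2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
Put $q=q(t)=(T-t)^{3/2}$ and
$$
F(P,t)=(2T-t)\,\len(\gamma_t,P)-q(t)\,|P| .
$$
Fix $\epsilon>0$ and $0<T'<T$. The function $F(P,t)-\epsilon t$ attains a maximum
over all $P$ and all $t\in[0,T']$. Indeed, the perimeters are bounded and
$q\geq q(T')>0$, so only sets $P$ of bounded cardinality compete. Moreover, the
cyclically ordered $n$-tuples, with repetitions allowed, form a compact set, and
deleting a repetition increases $F$.

Suppose the maximum is attained at $(P,t)$ with $t>0$. Then $P\neq\emptyset$, since
otherwise the value would be $-\epsilon t<F(\emptyset,0)$. So Lemma~\ref{vertex}
applies to $\gamma_t$ with $\rho=q/(2T-t)$. In particular all sides have positive
length, $F(P,\cdot)$ is differentiable at $t$, and
$\partial_tF(P,t)\geq\epsilon$. On the other hand, using the notation of the lemma
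at the $i$th vertex,
$$
\len(\gamma_t,P)=\sum_ih_i,\qquad
\partial_t\len(\gamma_t,P)=\sum_i\vec\kappa_i\cdot(e_i+e_i')
\leq-\sum_i\frac{\rho}{h_i^2}.
$$
Since $q'=-\frac32q^{1/3}$, it follows that
$$
\partial_tF(P,t)\leq\sum_i\Big(\frac32\,q^{1/3}-h_i-\frac{q}{h_i^2}\Big).
$$
Each term is negative, because the inequality of arithmetic and geometric means
gives $\frac h2+\frac h2+\frac q{h^2}\geq3(q/4)^{1/3}>\frac32q^{1/3}$. This is a
contradiction.

Hence the maximum is attained at $t=0$. Letting $\epsilon\to0$ and $T'\to T$, we
find that for every $P$
$$
T\,\len(\gamma_T,P)=F(P,T)\leq\sup_{P'}F(P',0)=2T\,\len_{\sqrt T/2}(\gamma_0).
$$
Now take the supremum over $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
Let $\rho=\sqrt t/2$. Part (1) follows from Theorem~\ref{estimate} and
Proposition~\ref{bounds}(2). For (2), choose $\delta>0$ so that
$|u(\theta)-u(\theta')|\leq\rho/2$ when $\mathrm{dist}(\theta,\theta')<\delta$.
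Once $\sup|\gamma^n-u|\leq\rho/4$, Proposition~\ref{bounds}(1) applies to
$\gamma^n$, and so $\len(\gamma^n_t)\leq4\pi(\diam(u)+\rho)/\delta$.
\end{proof}

\begin{rem}
The local estimate of \cite[Theorem~6.1(2)]{L13}, which we do not need, follows as
well. Huisken's monotonicity formula~\cite{Hu90}, centred at $(x,t+R^2)$ and
applied on $[t/2,t]$, gives
$\len(\gamma_t\cap B_R(x))\leq2Rt^{-1/2}\len(\gamma_{t/2})$. The right side is
bounded by Corollary~\ref{consequences}(1).
\end{rem}

\section{Locally-connected sets}\label{lc_section}

From now on $K$ is as in Theorem~\ref{main}. Local connectivity enters only through
the following classical result. It combines Torhorst's theorem, that $\partial G$
below is locally-connected \cite[Chapter~VI]{W42}, with Carath\'eodory's continuity
theorem \cite[Theorem~17.14]{Mi06}.

\begin{thm}[Carath\'eodory, Torhorst]\label{CT}
Let $G$ be a component of the complement, in the Riemann sphere, of a compact,
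connected, locally-connected set with more than one point. Then there is a
conformal map of the open unit disk onto $G$, and every such map extends
continuously to the closed disk.
\end{thm}

\begin{prop}\label{exhaustion}
Let $\Gamma$ be a component of $\reals^2\setminus K$. There is a uniformly
convergent sequence of smooth embedded closed curves $\gamma^n$ with the following
property. Let $U^n$ be the open region inside $\gamma^n$ if $\Gamma$ is bounded,
and the open region outside $\gamma^n$ if $\Gamma$ is unbounded. Then
$\overline{U^n}\subset U^{n+1}$ and $\bigcup_nU^n=\Gamma$.
\end{prop}

\begin{proof}
If $K$ is a point, use concentric circles. Otherwise let $f$ be a conformal map of
the disk onto $\Gamma$ or, if $\Gamma$ is unbounded, onto $\Gamma\cup\{\infty\}$
with $f(0)=\infty$. Put $\gamma^n(\theta)=f((1-2^{-n})e^{i\theta})$ for $n\geq1$.
These curves converge uniformly by Theorem~\ref{CT}.
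\end{proof}

\section{Level set flow in $\reals^2$}\label{lsf_section}

We use the following standard facts about smooth closed plane curves evolving by
CSF; see \cite{GH86,G87,Ma11}.
\begin{itemize}
\item[(F1)] A smooth immersed curve has a unique maximal evolution. On compact
subintervals of its interval of existence, this depends continuously in $C^\infty$
on the initial curve.
\item[(F2)] An embedded curve enclosing area $A_0$ stays embedded, encloses area
$A_0-2\pi t$ at time $t$, and contracts to a point at time $A_0/2\pi$.
\item[(F3)] The distance between two solutions is nondecreasing. If two solutions
are locally graphs $v\leq w$ over an open space-time rectangle $I\times J$, and
$v(x_0,t_0)=w(x_0,t_0)$ at some point of it, then $v=w$ on $I\times\{t_0\}$.
\item[(F4)] We have $\partial_t\,ds=-\kappa^2ds$ and
$\kappa_t=\kappa_{ss}+\kappa^3$. If $|\kappa|\leq B$ at time $t_0$, then for
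$0<t-t_0\leq1/(4B^2)$ the solution exists, $|\kappa|\leq2B$, and
$|\partial_s^j\kappa|\leq C(j,B,t-t_0)$ for all $j$.
\end{itemize}

As in~\cite{L13} we take the geometric definition of the level set flow, which is
due to Ilmanen~\cite{I94}.

\begin{defn}
A \emph{weak set flow} of $K$ is a family of compact sets $K'_t$, $t\geq0$, with
$K'_0=K$ and with closed space-time track, such that any smooth closed curve
evolving by CSF on $[a,b]\subset[0,\infty)$ which misses $K'_a$ at time $a$ misses
$K'_t$ at each time $t\in[a,b]$. The \emph{level set flow} $K_t$ is the weak set
flow which contains all the others.
\end{defn}

For each component $\Gamma$ of $\reals^2\setminus K$ fix curves $\gamma^n$ as in
Proposition~\ref{exhaustion}, and let $T_n$ be their extinction times. Let $D^n_t$
be the closed disk bounded by $\gamma^n_t$ for $t<T_n$, the limit point for
$t=T_n$, and the empty set for $t>T_n$. Define
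$$
U^n_t=\begin{cases}\mathrm{int}\,D^n_t&\text{if $\Gamma$ is bounded,}\\
\reals^2\setminus D^n_t&\text{if $\Gamma$ is unbounded,}\end{cases}
\qquad\qquad\Gamma_t=\bigcup_nU^n_t .
$$
The space-time track of $U^n_t$ is open in $\reals^2\times[0,\infty)$. By (F3) the
sets $U^n_t$ increase with $n$, the sets $\Gamma_t$ coming from different
components are disjoint, and a closed curve evolving by CSF which lies in $U^n_a$
at time $a$ lies in $U^n_t$ at later times $t$.

The next statement is \cite[Proposition~8.3]{L13}. We include a proof.

\begin{prop}\label{lsf}
$K_t=\reals^2\setminus\bigcup_\Gamma\Gamma_t$ for all $t\geq0$.
\end{prop}

\begin{proof}
The sets on the right are compact, have closed track, and equal $K$ at $t=0$. A
closed curve which misses them at time $a$ is compact and connected, so it lies in
a single $U^n_a$, and its evolution stays in $U^n_t$. They therefore form a weak
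set flow. It remains to show that any weak set flow $K'_t$ of $K$ misses each
$U^n_t$.

Let $x\in K'_t$ and $0\leq t'<t$. Then $K'_{t'}$ has a point within distance
$\sqrt{2(t-t')}$ of $x$. Otherwise a sufficiently small circle through $x$ at time
$t$ would be the evolution of a circle which misses $K'_{t'}$ at time $t'$. By
iteration, $(x,t)$ is joined to $K\times\{0\}$ by chains of points in the track of
$K'$ over $[0,t]$ with arbitrarily short steps.

If $t<T_n$, the track of $\gamma^n$ over $[0,t]$ is compact and disjoint from the
closed track of $K'$, so the two are a positive distance apart. A chain with short
steps thus stays on one side of the track of $\gamma^n$. Since
$K\cap U^n=\emptyset$, we get $x\notin U^n_t$.

If $t\geq T_n$, only the unbounded component needs attention. We have just shown
that $K'_{t'}\subset D^n_{t'}$ for $t'<T_n$, and these disks contract to a point
$p$. Any $y\in U^n_t$ lies at time $t$ on a shrinking circle which misses $p$ at
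time $T_n$. This circle misses $K'_{t'}$ for $t'$ slightly less than $T_n$, so
$y\notin K'_t$.
\end{proof}

\section{Smoothness of the level set flow}\label{smooth_section}

We first turn the length bound into a smooth embedded limit. Selecting a time at
which $\int\kappa^2$ is bounded is the idea of \cite[Corollary~6.3]{L13}, and the
energy inequality which follows it is standard.

\begin{lem}\label{limit}
Let $\gamma^n$ be a uniformly convergent sequence of smooth embedded closed curves
whose evolutions exist on $[0,\epsilon]$. Then there is an open interval
$J\subset(0,\epsilon)$ on which a subsequence of the evolutions converges smoothly,
after reparametrization, to a solution $\sigma_t$ of CSF. Each curve $\sigma_t$,
$t\in J$, is embedded.
\end{lem}

\begin{proof}
\emph{Convergence.} For a closed curve evolving by CSF put $E=\int\kappa^2ds$ and
$G=\int\kappa_s^2\,ds$. Since $\len E\geq(\int|\kappa|\,ds)^2\geq4\pi^2$, we have
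$1/\len\leq E$, and hence
\begin{equation}\label{sup}
\max\kappa^2\leq\frac E\len+\int|(\kappa^2)_s|\,ds\leq E^2+2\sqrt{EG}.
\end{equation}
By (F4), $\len'=-E$ and
\begin{equation}\label{energy}
E'=-2G+\int\kappa^4ds\leq-2G+E^3+2E^{3/2}G^{1/2}\leq2E^3-G .
\end{equation}

Write $E_n,G_n$ for these quantities along $\gamma^n_t$. By
Corollary~\ref{consequences}(2) the integrals
$\int_{\epsilon/2}^\epsilon E_n\,dt\leq\len(\gamma^n_{\epsilon/2})$ are bounded.
By Fatou's lemma there are $t_1\in(\epsilon/2,\epsilon)$ and $B>0$ such that
$E_n(t_1)\leq B$ along a subsequence. Choose $0<\delta<1/(16B^2)$ with
$t_1+\delta<\epsilon$. Then \eqref{energy} gives $E_n\leq2B$ on $[t_1,t_1+\delta]$
and $\int_{t_1}^{t_1+\delta}G_n\,dt\leq2B$. By Fatou's lemma again, $G_n(t_2)$ is
bounded along a further subsequence for some $t_2\in(t_1,t_1+\delta)$.

By \eqref{sup} the curvatures at time $t_2$ are now uniformly bounded. By (F4), so
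are the curvatures and each of their derivatives on some interval $J$ shortly after
$t_2$. On $J$ the lengths are bounded above and away from zero, and the curves lie
in a fixed ball. Parametrize them with constant speed at one time in $J$. The
Arzel\`a--Ascoli theorem then gives a subsequence converging smoothly to an
immersed solution $\sigma_t$.

\emph{Embeddedness.} Fix $t\in J$, and parametrize $\sigma_t$ by arclength as a map
$\sigma:\reals\to\reals^2$ with period $L=\len(\sigma_t)$. As a smooth limit of
embedded curves it has rotation index $\pm1$ and no transverse self-intersections.

Suppose that $\sigma(x)=\sigma(y)$ with $x\not\equiv y\pmod L$. Then
$\sigma'(x)=\omega\sigma'(y)$ with $\omega=\pm1$. At times near $t$, the two
branches are graphs over an interval of the common tangent line. They are limits of
pairs of disjoint graphs, so they are ordered. By (F3) they coincide at time $t$.
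That is,
\begin{equation}\label{overlap}
\sigma(x+z)=\sigma(y+\omega z),\qquad\sigma'(x+z)=\omega\sigma'(y+\omega z)
\end{equation}
for all small $z$. The set of $z$ satisfying \eqref{overlap} is closed. At any such
$z$ we have $x+z\not\equiv y+\omega z\pmod L$: this is clear if $\omega=1$, and
follows from $\sigma'\neq0$ if $\omega=-1$. So the same argument shows that the set
is open, and \eqref{overlap} holds for all $z$.

If $\omega=-1$, taking $z=(y-x)/2$ gives $\sigma'(x+z)=0$, which is impossible. If
$\omega=1$, then $y-x$ is a period of $\sigma$, so the least period is $L/j$ for an
integer $j\geq2$. But then $j$ divides the rotation index, which is also
impossible.
\end{proof}

For a component $\Gamma$ of $\reals^2\setminus K$ put $T_\Gamma=\lim_nT_n$. By
(F2), $T_\Gamma=m(\Gamma)/2\pi$ if $\Gamma$ is bounded, and in that case
$\Gamma_t=\emptyset$ for $t\geq T_\Gamma$. If $\Gamma$ is unbounded then
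$T_\Gamma=A/2\pi$, and $\Gamma_t=\reals^2$ for $t>T_\Gamma$.

\begin{thm}\label{boundary}
For $0<t<T_\Gamma$ the sets $\partial\Gamma_t$ are smooth embedded closed curves
which evolve by CSF and enclose area $2\pi(T_\Gamma-t)$. The set $\Gamma_t$ is the
region inside $\partial\Gamma_t$ if $\Gamma$ is bounded, and the region outside it
if $\Gamma$ is unbounded.
\end{thm}

\begin{proof}
Let $0<\epsilon<T_\Gamma$. By Lemma~\ref{limit} there is $t_0\in(0,\epsilon)$ such
that a subsequence of the $\gamma^n_{t_0}$ converges smoothly to an embedded curve
$\sigma_{t_0}$. This curve encloses area $2\pi(T_\Gamma-t_0)$. By (F2) and (F1) its
evolution $\sigma_t$ is smooth and embedded for $t_0\leq t<T_\Gamma$, and
$\gamma^n_t\to\sigma_t$ along the subsequence at each of these times.

Fix such a $t$. Let $\Omega$ be the open region inside $\sigma_t$ if $\Gamma$ is
bounded, and the one outside if not. Winding numbers are stable under uniform
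convergence. So, for large $n$ in the subsequence, any given point of $\Omega$ lies
in $U^n_t$, and any given point not in $\overline\Omega$ does not. Since the
$U^n_t$ increase, $\Omega\subset\Gamma_t\subset\overline\Omega$. Since $\Gamma_t$
is open, $\Gamma_t=\Omega$. As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{main} and Corollary~\ref{jordan}]
Let $\Gamma^0$ be the unbounded component of $\reals^2\setminus K$, and let
$\Gamma^i$, $i\geq1$, be the bounded ones. Then
\begin{equation}\label{area}
A=m(K)+\sum_{i\geq1}m(\Gamma^i).
\end{equation}
Thus $A=0$ exactly when $m(K)=0$ and $N=0$. In that case $\Gamma^0_t=\reals^2$ for
all $t>0$, and $K_t=\emptyset$ by Proposition~\ref{lsf}.

Now let $0<t<A/2\pi$. By Proposition~\ref{lsf} and Theorem~\ref{boundary}, $K_t$ is
obtained from the smooth closed disk $\reals^2\setminus\Gamma^0_t$, of area
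$A-2\pi t$, by removing disjoint smooth open disks $\Gamma^i_t$, of area
$m(\Gamma^i)-2\pi t$. There is one of these for each $i\geq1$ with
$m(\Gamma^i)>2\pi t$, so by \eqref{area} there are finitely many.

Any two of the curves $\partial\Gamma^i_t$, $i\geq0$, are disjoint or equal.
Indeed, they bound disjoint regions at all nearby times, so near a common point
they are ordered graphs. By (F3) their intersection is then open, as well as
closed, in each of them. Two of the removed disks cannot have the same boundary. A
removed disk $\Gamma^i_t$ has the same boundary as $\reals^2\setminus\Gamma^0_t$
exactly when the two areas agree. By \eqref{area} this happens exactly when
$m(K)=0$ and $N=1$, and then $K_t$ is the common boundary curve.

In every other case the boundary curves are pairwise disjoint, so $K_t$ is a
smoothly bounded closed disk with finitely many holes. This proves
Theorem~\ref{main}. For a Jordan curve $N=1$, so when its measure is positive there
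is exactly one hole for $0<t<m(\Gamma^1)/2\pi$. This proves
Corollary~\ref{jordan}.
\end{proof}

\end{document}
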